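\documentclass[aps,pra,onecolumn,notitlepage,amssymb]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\Tr}[1]{\text{Tr}\left\{#1\right\}}
\newcommand{\ParTr}[2]{\text{Tr}_{#1}\left\{#2\right\}}
\newcommand{\bra}[1]{\left\langle#1\right\vert}
\newcommand{\ket}[1]{\left\vert#1\right\rangle}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}

\begin{document}

\title{Optimal advantage of indefinite causal order in games of work extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two non-interacting Maxwell's demons, each holding the information that the other needs to extract work, can help each other in only one direction if their causal order is definite. It has been claimed that, for two singlets, a process matrix cannot increase their average work. We show with an exact qubit example that it can, and we determine the largest possible increase over all systems. For working systems with $d$ levels and arbitrary Hamiltonians, pair states and measurements, the average work is at most $R_d=(\sqrt{d^2+4d-4}-d+2)/2$ times the causal optimum, whatever the dimension of the process. This constant is sharp for every $d\geq2$. It equals $\sqrt2$ for qubits and tends to $2$, the value for unrestricted two-way communication. Maximally entangled pairs already give the factor $2-\Theta(1/d)$, and for them the probability of leaving energy in the working systems falls from $1/d$ to $\Theta(1/d^2)$.
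\end{abstract}

\maketitle

\section{Introduction}

The process matrix framework~\cite{OCB} describes laboratories in which quantum mechanics holds, without assuming that one of them acts before the other. Some of the resulting correlations violate causal inequalities~\cite{OCB,Branciard}, so that no mixture of definite orders reproduces them. The largest violation is known only in special cases. Liu and Chiribella~\cite{Liu} found it for the biased version of the game of Ref.~\cite{OCB}, and expressed it as a semidefinite program for the class of ``single-trigger'' inequalities. For the ``guess your neighbor's input'' game, the reported lower and upper bounds remain far apart~\cite{Boghiu}. Limits on two-way communication have also been studied through capacities~\cite{Goswami} and guessing games with many inputs~\cite{Naik}. In thermodynamics, most of the attention has gone to the quantum switch~\cite{Felce,Guha,Simonov}, whose advantages were reassessed in Ref.~\cite{Capela}.

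Francica~\cite{Francica} proposed a thermodynamic game based on daemonic ergotropy~\cite{Daemonic}, in which each of two parties needs the other's measurement outcome to extract work. He studied two singlets and qubit process matrices, and concluded that without an interaction the average work cannot exceed its causal value. Numerical results of Branciard \emph{et al.}~\cite{Branciard}, although not phrased in terms of work, conflict with this conclusion. They correspond to $1.086$, $1.157$ and $1.200$ times the causal work for processes of local dimension $2$, $3$ and $4$. For the same two singlets, the bound of Ref.~\cite{Liu} on the biased game implies a ceiling of $\sqrt2$.

Here we ask how large the advantage can be for any non-interacting system, and we answer in closed form for every dimension of the working systems. The key step is to reduce work extraction to a game in which each party must \emph{exclude} the other's outcome. A process matrix can perform this task almost perfectly in both directions at once.

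\section{Preliminaries of thermodynamics}

Consider a system with $d\geq2$ levels, Hamiltonian $H$ and state $\rho$. For a Hermitian operator $\sigma$, let $e(\sigma)=\min_U\Tr{HU\sigma U^\dagger}$, where $U$ is unitary. The minimum is reached by the passive arrangement, which puts the largest eigenvalues of $\sigma$ on the lowest levels. The most work that a unitary cycle can extract is the ergotropy $\mathcal E=\Tr{H\rho}-e(\rho)$~\cite{Allahverdyan}.

Suppose that a correlated auxiliary system is measured, and that the outcome $y$ leaves our system in the unnormalized state $\sigma_y$, with $\sum_y\sigma_y=\rho$. An agent who knows $y$ extracts the daemonic ergotropy $\mathcal E+\delta$~\cite{Daemonic}, where $\delta=e(\rho)-\sum_ye(\sigma_y)\geq0$. We measure the cost of using a wrong unitary by
\begin{equation}\label{regret}
r_y(U)=\Tr{HU\sigma_yU^\dagger}-e(\sigma_y)\geq0\,,\qquad \min_U\sum_yr_y(U)=\delta\,.
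\end{equation}
An agent who only sees a signal $a$, distributed as $p(a|y)$, and applies $U_a$ extracts
\begin{equation}\label{work}
w=\mathcal E+\delta-\sum_{y,a}p(a|y)\,r_y(U_a)\,.
\end{equation}
For $\delta>0$ we write $w=\mathcal E+g\delta$ and call $g$ the efficiency. We always have $g\leq1$, and $g\leq0$ if $a$ is independent of $y$.

The following example is central. Let $\Phi$ be the projector on $\sum_{k=1}^d\ket{kk}/\sqrt d$. Take the two systems in the state $\Phi$, the Hamiltonian $H=\epsilon\proj d$ with $\epsilon>0$, and a measurement in the basis $\ket y$. Then $\sigma_y=\proj y/d$, $\mathcal E=0$ and $\delta=\epsilon/d$. If $U_a\ket a=\ket d$, the system ends in its excited level exactly when $a=y$, so that
\begin{equation}\label{excl}
g=1-\sum_yp(a=y|y)\,.
\end{equation}
Thus the agent need not learn $y$. She only has to name a value that did not occur, which is the task known as exclusion~\cite{Exclusion}. For $d=2$ this is the singlet of Ref.~\cite{Francica}, up to local unitaries and a relabeling of $a$.

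Every other example contains an exclusion task of at most the same size. In Appendix~\ref{upper} we prove that, for any $H$ and any $\{\sigma_y\}$ with $\delta>0$, there are numbers $\nu_y\geq0$ and, for each unitary $U$, a probability distribution $q_y(U)$ over $y$ such that
\begin{equation}\label{reduce}
\delta\,q_y(U)\leq r_y(U)\,,\qquad q_y(U)\leq\nu_y\,,\qquad\sum_y\nu_y\leq d\,.
\end{equation}
By the first inequality, a value drawn from $q(U_a)$ excludes $y$ with efficiency at least $g$. By the other two, at most $d$ values are effectively involved, however many outcomes the measurement has.

\section{Causal games of work extraction}

We keep the protocol of Ref.~\cite{Francica} and allow arbitrary finite systems. Each party has a ``square'', which is measured, and a ``circle'', from which work is extracted. Alice's square is correlated with Bob's circle, and Bob's square with Alice's circle. The two pairs are in a product state, and there are no interactions. The circles have $d_A$ and $d_B$ levels.

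Fixed measurements on the squares give independent outcomes, $x$ for Alice and $y$ for Bob. These are the inputs of a correlation $p(a,b|x,y)$, whose outputs select the unitaries applied to the circles. The outputs range over arbitrary finite sets, so they may include a copy of the local input. The average work is $\langle w\rangle=w_A+w_B$, with each term given by Eq.~\eqref{work}. In all our examples the measurements leave the reduced states of the squares unchanged, so $\langle w\rangle$ is also the decrease of the total energy.

If Alice acts first, then $a$ is independent of $y$ and $w_A\leq\mathcal E_A$, while Bob can be told $x$. The reverse order is analogous, and mixing the two orders does not help. Hence the causal optimum is
\begin{equation}\label{wc}
w_c=\mathcal E_A+\mathcal E_B+\max(\delta_A,\delta_B)\,.
\end{equation}
Perfect two-way communication would give $\mathcal E_A+\mathcal E_B+\delta_A+\delta_B\leq2w_c$.

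Without a definite order, the correlation is~\cite{OCB}
\begin{equation}
p(a,b|x,y)=\Tr{(M_{a|x}\otimes N_{b|y})W}\,.
\end{equation}
The transposed Choi operators $M_{a|x}\geq0$ act on Alice's input and output spaces $A_IA_O$, and $M_x=\sum_aM_{a|x}$ obeys $\ParTr{A_O}{M_x}=I$. Bob's operators $N_{b|y}$ and $N_y$ are defined in the same way. These spaces may have any finite dimension. With ${}_XW=(I^X/d_X)\otimes\ParTr{X}{W}$, a process matrix is an operator such that~\cite{Araujo}
\begin{gather}
W\geq0\,,\qquad\Tr W=d_{A_O}d_{B_O}\,,\label{W1}\\
{}_{B_IB_O}W={}_{A_OB_IB_O}W\,,\qquad{}_{A_IA_O}W={}_{A_IA_OB_O}W\,,\label{W2}\\
W={}_{B_O}W+{}_{A_O}W-{}_{A_OB_O}W\,.\label{W3}
\end{gather}
All our examples have the form
\begin{equation}\label{form}
W=\frac{I+S+T}{d_{A_I}d_{B_I}}\,,\qquad\ParTr{B_I}{S}=0\,,\qquad\ParTr{A_I}{T}=0\,,
\end{equation}
where $S$ acts trivially on $B_O$ and $T$ acts trivially on $A_O$. The linear conditions then hold automatically, and only $W\geq0$ has to be checked. Moreover, $S$ does not affect Alice's marginal distribution, and $T$ does not affect Bob's.

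We can now state our main result. \emph{For any pair states, Hamiltonians, measurements, instruments and process matrix, non-negative efficiencies $g_A$ and $g_B$ satisfy}
\begin{equation}\label{region}
\phi_{d_A}(g_A)+\phi_{d_B}(g_B)\leq1\,,\qquad\phi_d(g)=\frac{g^2}{d-1-(d-2)g}\,,
\end{equation}
\emph{and every point of $[0,1]^2$ obeying this inequality is approached arbitrarily closely by some system and strategy. Consequently, over all systems with $d_A,d_B\leq d$ and $w_c>0$,}
\begin{equation}\label{ratio}
\sup\frac{\langle w\rangle}{w_c}=R_d\equiv\frac{\sqrt{d^2+4d-4}-d+2}{2}\,.
\end{equation}

The inequality~\eqref{region} is proved in Appendix~\ref{upper}. For $d_A=d_B=2$ it describes the disk $g_A^2+g_B^2\leq1$, which Ref.~\cite{Liu} obtained for guessing uniform bits. Since $\phi_d(1)=1$, it also shows that $g_A=1$ forces $g_B\leq0$ in every dimension.

To obtain the upper bound in Eq.~\eqref{ratio}, note that on $[0,1]$ the function $\phi_d$ is increasing and convex, and does not increase with $d$. Hence $\phi_d((g_A+g_B)/2)\leq1/2$. Since $\phi_d(R_d/2)=1/2$, this gives $g_A+g_B\leq R_d$, and therefore
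\begin{equation}
\langle w\rangle\leq\mathcal E_A+\mathcal E_B+R_d\max(\delta_A,\delta_B)\leq R_dw_c\,.
\end{equation}
If one efficiency is negative or one gain $\delta$ vanishes, then $\langle w\rangle\leq w_c$ directly. The first values are $R_2=\sqrt2$, $R_3\approx1.562$ and $R_4\approx1.646$. The number $t=2-R_d$ lies in $(0,1)$ and solves $t(d+2-t)=2$, so that
\begin{equation}\label{asym}
\frac{2}{d+2}<2-R_d<\frac{2}{d+1}\,.
\end{equation}

We now show that these bounds are sharp. Give a circle with $d$ levels the Hamiltonian $\epsilon\proj d$, and let the corresponding pair be a maximally entangled pair whose square may have been erased,
\begin{equation}
\rho_\lambda=\lambda\Phi+(1-\lambda)\proj{*}\otimes I/d\,,\qquad0<\lambda\leq1\,.
\end{equation}
The square is measured in the orthonormal basis $\ket*,\ket1,\dots,\ket d$. Then $\mathcal E=0$, $\delta=\lambda\epsilon/d$ and $r_*=0$, so Eq.~\eqref{excl} holds with the sum restricted to $y\neq*$. No other measurement gives a larger $\delta$, because the erased part always keeps its energy $(1-\lambda)\epsilon/d$.

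The local operations are of the single-trigger type of Ref.~\cite{Liu}; similar ones appear in Ref.~\cite{Branciard}. Alice's input space has dimension $d_A$. Her output consists of a space of the same dimension and of a label, in which she always writes $x$. If $x\neq*$, she forwards her input untouched and returns $a=1$. If $x=*$, she measures her input in the computational basis, returns the result as $a$, and sends out $\ket1$. Bob acts in the same way.

For an input and an output of dimension $n$, the identity channel is represented by $n\Phi$. On such an input we define
\begin{equation}\label{Y}
Y_k=\frac{h}{n-1}\left(n\proj k-I\right)\,,\qquad0\leq h\leq1\,,
\end{equation}
which is traceless and has $\bra kY_k\ket k=h$. We take $(n,h)=(d_A,h_A)$ for Alice and $(n,h)=(d_B,h_B)$ for Bob. Let $L^A_x$ and $L^B_y$ project on the labels, and set
\begin{equation}\label{proc1}
S=-\sum_{x\neq*}L^A_x\,\Phi^A\,Y_x^B\,,\qquad T=-\sum_{y\neq*}L^B_y\,Y_y^A\,\Phi^B\,,
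\end{equation}
with implicit tensor products. Appendix~\ref{positivity} shows that $W\geq0$ whenever $\phi_{d_A}(h_A)+\phi_{d_B}(h_B)\leq1$.

For $y\neq*$ we find $p(a=y|*,y)=(1-h_A)/d_A$. Thus $\sum_{y\neq*}p(a=y|x,y)$ equals $1-h_A$ for $x=*$, and it equals $1$ for every other $x$. Averaging over $x$, and arguing in the same way for Bob, we get
\begin{equation}
g_A=(1-\lambda)h_A\,,\qquad g_B=(1-\lambda)h_B\,.
\end{equation}
As $\lambda\to0$, these points fill the region~\eqref{region}. For $d_A=d_B=d$ and $h_A=h_B=R_d/2$ we obtain $\langle w\rangle=(1-\lambda)R_dw_c$, which completes the proof of Eq.~\eqref{ratio}.

In this limit the work itself becomes small at fixed $\epsilon$. However, rare events are not needed for a large advantage. Take two maximally entangled pairs without erasure, with the Hamiltonian $\epsilon\proj d$ for each circle and $d\geq4$. Then $w_c=\epsilon/d$, and we claim that
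\begin{equation}\label{maxent}
2-\frac{4}{d+1}<R_{\lfloor d/2\rfloor}\leq\sup\frac{\langle w\rangle}{w_c}\leq R_d<2-\frac{2}{d+2}\,,
\end{equation}
where the supremum is over strategies. In view of Eqs.~\eqref{ratio} and~\eqref{asym}, we only need a strategy that reaches $R_{\lfloor d/2\rfloor}$. The idea is to let each party measure one register while forwarding another.

Let $d=2n$, and write $x=(i,k)$ and $y=(j,l)$, with $i,j\in\{0,1\}$ and $k,l\in\{1,\dots,n\}$. Each party has two registers, numbered $0$ and $1$, each consisting of an input and an output of dimension $n$. Each party also writes its outcome in an output label, as before. Alice measures her register $i$, obtains $l'$ and returns $a=(i,l')$. Bob measures his register $1-j$, obtains $k'$ and returns $b=(1-j,k')$. Both send out $\ket1$ from the measured register and forward the other one untouched.

On a register we define $\Delta=\sum_m\proj{mm}$ and $D=\Delta-2\Phi$, and we take $h=R_n/2$ in Eq.~\eqref{Y}. The process is given by
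\begin{equation}\label{proc2}
S=\sum_{x=(i,k)}L^A_x\,D^{A,1-i}\,Y_k^{B,i}\,,\qquad T=\sum_{y=(j,l)}L^B_y\,Y_l^{A,j}\,D^{B,j}\,,
\end{equation}
where the superscripts name the party and the register. Its positivity is proved in Appendix~\ref{positivity}.

The event $a=y$ requires $j=i$. In that case Bob forwards the register on which $D$ acts, and $D\Phi=-\Phi$ gives $p(a=y|x,y)=(1-h)/n$. Hence $\sum_yp(a=y|x,y)=1-h$ for every $x$. Likewise, $b=x$ requires $i=1-j$, and then has probability $(1-h)/n$. Therefore $g_A=g_B=h$ and $\langle w\rangle=R_nw_c$. For $d=2n+1$, a party who obtains the extra outcome acts as for $(0,1)$. The extra value is never returned as an output, so the efficiencies are unchanged. This proves Eq.~\eqref{maxent}.

Reference~\cite{Francica} also considers the probability $p_{succ}$ that both circles end with zero energy. For maximally entangled pairs, a circle ends in its excited level with probability $(1-g)/d$. The party who acts first in a definite order has $g=0$, so every causal strategy obeys $1-p_{succ}\geq1/d$. In general, $1-p_{succ}$ lies between the mean and the sum of the two excitation probabilities. Equation~\eqref{maxent} therefore gives, for process matrices,
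\begin{equation}\label{fail}
\frac{1}{d(d+2)}<\inf\,(1-p_{succ})<\frac{4}{d(d+1)}\,.
\end{equation}
The failure probability of this bipartite causal game is thus reduced by an unbounded factor, of exact order $d$.

Finally, we return to the two singlets, with all four spaces of the process two-dimensional. In the notation of Ref.~\cite{Francica}, $\langle w\rangle=(p_{succ}-p_2)\epsilon$, where $p_2$ is the probability that both circles end excited. The bound claimed there is $p_{succ}-p_2\leq1/2$, that is, $g_A+g_B\leq1$. Label the basis by $0$ and $1$, let $Z=\proj0-\proj1$ and $\mu=\sqrt{61}/6$, and take
\begin{equation}\label{proc3}
W=\frac{1}{2(1+\mu)}\left[2\Phi^A\proj0^{B_I}+\left((1+\mu)I-2\Phi^A-\tfrac56Z^{A_I}Z^{B_O}\right)\proj1^{B_I}\right].
\end{equation}
This has the form~\eqref{form}, with
\begin{equation}
S=\left(\frac{4\Phi^A}{1+\mu}-I\right)Z^{B_I}\,,\qquad T=-\frac{5}{3(1+\mu)}Z^{A_I}\proj1^{B_I}Z^{B_O}\,.
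\end{equation}
On the span of $\ket{00}$ and $\ket{11}$ in $A_IA_O$, the operators $I-2\Phi^A$ and $Z^{A_I}$ are anticommuting reflections. There the operator in round brackets in Eq.~\eqref{proc3} has the eigenvalues $\mu\pm\sqrt{1+25/36}$, which are $2\mu$ and $0$. Its other eigenvalues are $1+\mu\pm5/6$, so $W\geq0$.

Bob measures his input to obtain $b$ and sends out $\ket y$. Alice uses $M_{a|x}=\proj{\psi_{a|x}}$, with
\begin{equation}
\ket{\psi_{0|0}}=\ket{01}\,,\quad\ket{\psi_{1|0}}=\ket{10}\,,\quad\ket{\psi_{0|1}}=\frac{3\ket{00}+2\ket{11}}{\sqrt{13}}\,,\quad\ket{\psi_{1|1}}=\frac{2\ket{00}+3\ket{11}}{\sqrt{13}}\,.
\end{equation}
We obtain
\begin{equation}
p(b=0|x)=\frac{25\,x}{13(1+\mu)}\,,\qquad p(a=y|x,y)=\frac12-\frac{5z_x}{12(1+\mu)}\,,
\end{equation}
where $z_0=1$ and $z_1=5/13$. By Eq.~\eqref{excl}, $g_A=15/[26(1+\mu)]$ and $g_B=25/[13(1+\mu)]$, so that
\begin{equation}
p_{succ}-p_2=\frac{g_A+g_B}{2}=\frac{3}{10}\left(\sqrt{61}-6\right)\approx0.543>\frac12\,.
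\end{equation}
This exact value agrees with the numerical qubit value of Ref.~\cite{Branciard} to the precision reported there. The argument for the claimed bound in Ref.~\cite{Francica} examines only process matrices with a single Pauli term in each direction of signalling, and Eq.~\eqref{proc3} is not of that kind.

\section{Conclusions}

Indefinite causal order increases the average work extracted by non-interacting parties, and no interaction term is needed for this. We have found the exact region of the two demons' efficiencies, and the optimal factor $R_d$, for working systems of every dimension. The factor is always smaller than $2$, but maximally entangled pairs approach $2$ at the optimal rate in $d$. There is no conflict with the second law, since the work never exceeds the sum of the two daemonic ergotropies. Ordinary parties can extract that sum if both send a message before receiving one. What the process matrix provides is almost the same benefit when each laboratory receives a system once and then sends one out.

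Some questions remain open. For maximally entangled pairs of a fixed dimension, including the two singlets, we have not determined the exact optimum; Eq.~\eqref{maxent} fixes its distance from $2$ only within a factor of about two. Our upper bound also assumes that the squares are measured before the process is used. It would be interesting to know whether coupling them coherently to the process can give more work.

\appendix

\section{Upper bound}\label{upper}

We first prove Eq.~\eqref{reduce}. Write $X=X_+-X_-$ for the decomposition of a Hermitian operator into positive and negative parts. Let $X$ have the eigenvalues $X_1\leq\dots\leq X_d$, let $\Pi$ be a projector of rank $k$ with $1\leq k<d$, and let $\Pi^\perp=I-\Pi$. For any $t\in[X_k,X_{k+1}]$ we have $\Tr{(X-t)_-}=\sum_{i\leq k}(t-X_i)$, and therefore
\begin{equation}\label{kyfan}
\Tr{\Pi X}-\sum_{i\leq k}X_i=\Tr{\Pi(X-t)_+}+\Tr{\Pi^\perp(X-t)_-}\,.
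\end{equation}

Suppose first that $H$ is a projector of rank $k$, and put $\Pi=U^\dagger HU$. Then $e(\sigma_y)$ is the sum of the $k$ smallest eigenvalues of $\sigma_y$. By Eq.~\eqref{kyfan}, there are operators $\sigma_y^\pm\geq0$, independent of $U$, such that
\begin{equation}\label{ry}
r_y(U)=\Tr{\Pi\sigma_y^+}+\Tr{\Pi^\perp\sigma_y^-}\,.
\end{equation}
Define $\Sigma^\pm=\sum_y\sigma_y^\pm$ and $G=\Sigma^+-\Sigma^-$. Choose an eigenbasis $\ket i$ of $G$ with eigenvalues $G_1\leq\dots\leq G_d$, and let $s_i^\pm=\bra i\Sigma^\pm\ket i\geq0$, so that $G_i=s_i^+-s_i^-$. The sum $r(U)=\sum_yr_y(U)$ equals $\Tr{\Sigma^-}+\Tr{\Pi G}$. Its minimum is
\begin{equation}\label{delta}
\delta=\sum_{i\leq k}s_i^++\sum_{i>k}s_i^-\,,
\end{equation}
and $r(U)-\delta=\Tr{\Pi G}-\sum_{i\leq k}G_i$.

We introduce the positive definite operators
\begin{equation}
K^+=\delta I+(G-G_k)_+\,,\qquad K^-=\delta I+(G-G_{k+1})_-\,.
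\end{equation}
Applying Eq.~\eqref{kyfan} to $G$ with $t=G_k$ gives
\begin{equation}
\|\Pi K^+\Pi\|\leq\delta+\Tr{\Pi(G-G_k)_+}\leq r(U)\,.
\end{equation}
The left side equals $\|(K^+)^{1/2}\Pi(K^+)^{1/2}\|$, so $\Pi\leq r(U)(K^+)^{-1}$. The choice $t=G_{k+1}$ gives $\Pi^\perp\leq r(U)(K^-)^{-1}$ in the same way. We set
\begin{equation}
q_y(U)=\frac{r_y(U)}{r(U)}\,,\qquad\nu_y=\Tr{(K^+)^{-1}\sigma_y^+}+\Tr{(K^-)^{-1}\sigma_y^-}\,.
\end{equation}
Then $q_y(U)\leq\nu_y$ by Eq.~\eqref{ry}, and $\delta q_y(U)\leq r_y(U)$ because $r(U)\geq\delta$.

It remains to bound $\sum_y\nu_y$. Both $K^\pm$ are diagonal in the basis $\ket i$. The eigenvalue of $K^+$ is $\delta$ for $i\leq k$, and that of $K^-$ is $\delta$ for $i>k$. By Eq.~\eqref{delta} the corresponding terms add up to one, so
\begin{equation}\label{sumnu}
\sum_y\nu_y=1+\sum_{i>k}\frac{s_i^+}{\delta+G_i-G_k}+\sum_{i\leq k}\frac{s_i^-}{\delta+G_{k+1}-G_i}\,.
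\end{equation}
For $m\leq k<i$, Eq.~\eqref{delta} gives $\delta\geq s_m^++s_i^-$, and hence
\begin{equation}
\delta+G_i-G_m\geq s_i^++s_m^-\,.
\end{equation}
Thus each of the $d$ fractions in Eq.~\eqref{sumnu} is at most one. Moreover, the fractions with $i=k+1$ and $i=k$ have the same denominator, which is at least the sum of their numerators. Therefore $\sum_y\nu_y\leq1+(d-2)+1=d$.

Up to a constant, a general Hamiltonian is $H=\sum_{k=1}^{d-1}\omega_kH_k$, where $H_k$ projects on the $k$ highest levels and the $\omega_k\geq0$ are the level spacings. The passive arrangement is optimal for all the $H_k$ at once. Hence $r_y=\sum_k\omega_kr_y^{(k)}$ and $\delta=\sum_k\omega_k\delta^{(k)}$, where the superscript refers to $H_k$. Averaging $q_y^{(k)}$ and $\nu_y^{(k)}$ with the weights $\omega_k\delta^{(k)}/\delta$, and omitting the terms of zero weight, proves Eq.~\eqref{reduce}.

We now prove Eq.~\eqref{region}. For arbitrary operators $M$ on $A_IA_O$ and $N$ on $B_IB_O$, let $F(M,N)=\Tr{(M\otimes N)W}$. Put $u=\ParTr{A_O}{M}$ and $v=\ParTr{B_O}{N}$, and use the notation $\hat u=u\otimes I^{A_O}/d_{A_O}$ and $\hat v=v\otimes I^{B_O}/d_{B_O}$. Equation~\eqref{W3} states that
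\begin{equation}\label{split}
F(M,N)=F(M,\hat v)+F(\hat u,N)-F(\hat u,\hat v)\,.
\end{equation}
If $v=I$, the first and third terms cancel by Eq.~\eqref{W2}. If $u=I$, the second and third terms cancel. Thus there are density operators $\tau_y^A$ and $\tau_x^B$ such that
\begin{equation}\label{marg}
F(M,N_y)=F(\hat u,N_y)=\Tr{u\tau_y^A}\,,\qquad F(M_x,N)=F(M_x,\hat v)=\Tr{v\tau_x^B}\,.
\end{equation}

Apply Eq.~\eqref{reduce} to Alice's circle, increasing the $\nu_y$ if necessary so that $\sum_y\nu_y=d_A$. On $A_I$ we define
\begin{equation}
u_y=\sum_{x,a}p(x)\,q_y(U_a)\,\ParTr{A_O}{M_{a|x}}\,.
\end{equation}
These operators satisfy $\sum_yu_y=I$ and $0\leq u_y\leq\nu_yI$. Since $x$ and $y$ are independent, Eqs.~\eqref{work}, \eqref{reduce} and~\eqref{marg} give
\begin{equation}
\ell_A\equiv\sum_y\Tr{u_y\tau_y^A}=\sum_{y,a}p(a|y)\,q_y(U_a)\leq1-g_A\,.
\end{equation}
For Bob we obtain in the same way operators $v_x$, numbers $\nu'_x$ with $\sum_x\nu'_x=d_B$, and $\ell_B=\sum_x\Tr{v_x\tau_x^B}\leq1-g_B$. We drop the indices with $\nu_y=0$ or $\nu'_x=0$, for which $u_y$ or $v_x$ vanishes.

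For families $Q=(Q_{xy})$ of operators on $A_IB_I$, consider the sesquilinear form
\begin{equation}
\langle Q,Q'\rangle=\sum_{x,y}\nu_y\nu'_x\,\Tr{Q_{xy}^\dagger(M_x\otimes N_y)\,Q'_{xy}\,W}\,.
\end{equation}
It is positive semidefinite, because $W\geq0$ and $M_x\otimes N_y\geq0$. Let $\mathbf 1$, $\mathbf u$ and $\mathbf v$ be the families with entries $I$, $u_y/\nu_y$ and $v_x/\nu'_x$. We have $\ParTr{A_O}{M_xu_y}=u_y$ and $\ParTr{A_O}{u_yM_xu_y}=u_y^2\leq\nu_yu_y$, and likewise for Bob. Equation~\eqref{marg} then gives $\langle\mathbf 1,\mathbf 1\rangle=d_Ad_B$ and
\begin{equation}
\langle\mathbf u,\mathbf u\rangle\leq\langle\mathbf 1,\mathbf u\rangle=d_B\ell_A\,,\qquad\langle\mathbf v,\mathbf v\rangle\leq\langle\mathbf 1,\mathbf v\rangle=d_A\ell_B\,.
\end{equation}
The remaining product is fixed by Eq.~\eqref{split}:
\begin{align}
\langle\mathbf u,\mathbf v\rangle&=\sum_{x,y}F(u_yM_x,N_yv_x)\nonumber\\
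&=\sum_{x,y}\left[F(u_yM_x,\hat v_x)+F(\hat u_y,N_yv_x)-F(\hat u_y,\hat v_x)\right]=\ell_B+\ell_A-1\,.
\end{align}
Here we used $\sum_yu_y=I$ in the first term, $\sum_xv_x=I$ in the second, and both, together with the trace condition in Eq.~\eqref{W1}, in the third.

Now put $\mathbf u'=\mathbf u-(\ell_A/d_A)\mathbf 1$ and $\mathbf v'=\mathbf v-(\ell_B/d_B)\mathbf 1$. Then
\begin{equation}
\langle\mathbf u',\mathbf u'\rangle\leq\frac{d_B}{d_A}\ell_A(d_A-\ell_A)\,,\qquad\langle\mathbf v',\mathbf v'\rangle\leq\frac{d_A}{d_B}\ell_B(d_B-\ell_B)\,,\qquad\langle\mathbf u',\mathbf v'\rangle=-(1-\ell_A)(1-\ell_B)\,,
\end{equation}
and the Cauchy--Schwarz inequality yields
\begin{equation}\label{CS}
(1-\ell_A)^2(1-\ell_B)^2\leq\ell_A(d_A-\ell_A)\,\ell_B(d_B-\ell_B)\,.
\end{equation}
For each party let $h=1-\ell$, so that $0\leq g\leq h\leq1$ and $\ell(d-\ell)=d-1-(d-2)h-h^2$. Divide Eq.~\eqref{CS} by the two positive factors $d-1-(d-2)h$. With $\phi_A=\phi_{d_A}(h_A)$ and $\phi_B=\phi_{d_B}(h_B)$, it becomes $\phi_A\phi_B\leq(1-\phi_A)(1-\phi_B)$, that is, $\phi_A+\phi_B\leq1$. Since $\phi_d$ is increasing, Eq.~\eqref{region} follows.

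\section{Positivity of the process matrices}\label{positivity}

Both processes are block diagonal in the labels, so we may fix $x$ and $y$. The operator $Y_k$ has the eigenvalues $h$ and $-h'$, where $h'=h/(n-1)\leq h$.

We start with Eq.~\eqref{proc1}. For $h<1$ the operator $I-Y_k$ is positive definite, and
\begin{equation}
\Tr{\Phi(I-Y_k)^{-1}}=\frac{1}{n(1-h)}+\frac{(n-1)^2}{n(n-1+h)}=\frac{1}{1-\phi_n(h)}\,.
\end{equation}
Since $\Phi$ has rank one, this implies $I-Y_k\geq[1-\phi_n(h)]\Phi$, or equivalently
\begin{equation}
Y_k\leq\phi_n(h)\,\Phi+\Phi^\perp\,.
\end{equation}
The case $h=1$ follows by continuity. For $x,y\neq*$ we therefore have
\begin{equation}
\Phi^AY_x^B+Y_y^A\Phi^B\leq\left[\phi_{d_A}(h_A)+\phi_{d_B}(h_B)\right]\Phi^A\Phi^B+\Phi^A(\Phi^B)^\perp+(\Phi^A)^\perp\Phi^B\leq I\,,
\end{equation}
because the three projectors are mutually orthogonal. If a label equals $*$, at most one term is present, and $Y_k\leq I$ suffices. Hence $W\geq0$.

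We turn to Eq.~\eqref{proc2}. If $i=j$, the two terms share only Bob's register $i$. If $i\neq j$, they share only Alice's register $j$. In either case we can diagonalize the two factors that act on the other registers. It then suffices to show, on a single register, that
\begin{equation}\label{block}
I+\theta Y_k+\kappa D\geq0\qquad\text{for }\theta\in\{-1,0,1\}\,,\quad\kappa\in\{h,-h'\}\,.
\end{equation}
Both $Y_k$ and $D$ commute with $\Delta$. On the kernel of $\Delta$ we have $D=0$, and the operator is at least $1-h\geq0$.

Inside the range of $\Delta$, the plane spanned by $\sum_m\ket{mm}$ and $\ket{kk}$ is invariant. Its orthogonal complement is non-trivial only for $n\geq3$. On that complement $D=1$ and $Y_k=-h'$, so the operator is at least $1-2h'\geq0$.

On the plane, choose an orthonormal basis whose first vector is the maximally entangled one. Then $D=\mathrm{diag}(-1,1)$, while $Y_k$ has a vanishing first diagonal entry, trace $h-h'$ and determinant $-hh'$. With a suitable choice of sign for the second vector, the operator in Eq.~\eqref{block} reads
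\begin{equation}
\begin{pmatrix}1-\kappa&\theta\sqrt{hh'}\\ \theta\sqrt{hh'}&1+\kappa+\theta(h-h')\end{pmatrix}.
\end{equation}
For both values of $\kappa$, one diagonal entry is at least $1-h$ and the other is at least $1+h'$. The determinant is therefore at least
\begin{equation}
(1-h)(1+h')-hh'=\frac{n-1-(n-2)h-2h^2}{n-1}\,,
\end{equation}
which vanishes for $h=R_n/2$. This proves Eq.~\eqref{block}, and hence $W\geq0$.

\end{document}
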